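\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{table}{section}
\numberwithin{equation}{section}
\newtheorem{theorem}[table]{Theorem}
\newtheorem{proposition}[table]{Proposition}
\newtheorem{corollary}[table]{Corollary}
\newtheorem{lemma}[table]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[table]{Definition}
\newtheorem{notation}[table]{Notation}
\newtheorem{discussion}[table]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[table]{Remark}
\newtheorem{example}[table]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
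\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\defd}[1]{\textbf{\textit{#1}}}

\title{Formality of homogeneous spaces of small corank\\ and geometric progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which homogeneous spaces $G/K$ of compact, connected Lie groups are formal when $\rk G-\rk K=1$, and also when $G$ is simple and $\rk K\geq \frac{10}{11}\rk G$. In the first case formality is decided by the dimension of a flag manifold. In the second it is decided by the weights of $K$. For orthogonal and symplectic groups these must lie on independent lines and, if there is more than one line, form geometric progressions with a common ratio.
\end{abstract}

\section{Introduction}

A space is \emph{formal} if its rational cochain algebra is weakly equivalent to its cohomology ring, so that this ring determines its rational homotopy type. For a quotient $G/K$ of compact, connected Lie groups the condition is older than its name. It singles out the \emph{Cartan pairs}, for which Cartan's model \cite{Cartan} splits $H^*(G/K;\Q)$ into a quotient of $H^*(BK;\Q)$ and an exterior algebra.

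Formality is known to hold when the ranks agree, for generalized symmetric spaces \cite{KT,Stepien}, and for the many examples tabulated by Greub, Halperin, and Vanstone \cite[Ch.~XI]{GHV}. It is known to fail for $\SU(6)/\big(\SU(3)\times\SU(3)\big)$, for $\Sp(n)/\SU(n)$ with $n\geq5$, and for further families found by Amann \cite{Amann}, who asks what conditions on the pair decide the matter. Formality is also necessary for the isotropy action of $K$ on $G/K$ to be equivariantly formal \cite[Thm.~A]{CF}. Carlson and He \cite{CH} classified the pairs of corank one with this stronger property; see also Fok \cite{Fok}. For formality itself, no classification seems to have been available in any positive corank.

Here we give one in corank one for all $G$, and for simple $G$ in every corank up to an eleventh of the rank. Both rest on an inequality valid for all pairs.

\begin{notation}\label{not:main}
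Throughout, $G$ is a compact, connected Lie group and $K$ a closed, connected subgroup. We fix maximal tori $S\leq T$ of $K$ and $G$, with Lie algebras $\fs\leq\ft$, and write $W$ for the Weyl group of $G$ and $c=\rk G-\rk K$ for the \defd{corank}. We let $L\geq T$ be the Levi subgroup whose coroots are those lying in $\fs$; it is the centralizer of the orthogonal complement of $\fs$ in $\ft$. We write $X=G/L$ for the associated flag manifold and $\dim X$ for its \emph{complex} dimension.

Degrees are polynomial degrees, half the cohomological ones. If $G/K$ is formal, the exterior factor of its cohomology has $c$ generators, of dimensions $2e_i-1$ for certain degrees $e_1,\dots,e_c$ of basic invariants of $W$. We call these the \defd{omitted degrees}.
\end{notation}

\begin{theorem}\label{thm:ineq}
If $G/K$ is formal, then $\dim X\leq 2\sum_{i=1}^c(e_i-1)$.
\end{theorem}

The case $c=1$, and the idea of using the hard Lefschetz theorem to prove it, are due to Amann \cite[Thms.~A, B]{Amann}. Equality holds for $\SU(2n)/\Sp(n)$, so the bound is sharp in every corank. In corank one it is close to being sufficient.

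\begin{theorem}\label{thm:one}
Let $c=1$, and write $X=\prod X_\nu$ according to the simple factors $G_\nu$ of $G$, discarding the $X_\nu$ that are points. Let $e(X_\nu)$ be the Coxeter number of $G_\nu$, unless $X_\nu$ appears in Table~\ref{table}, in which case let it be the number listed there. Then $G/K$ is formal if and only if $X$ is a point or
\[
\dim X\leq 2e(X_\nu)-2\qquad\text{for some }\nu .
\]
\end{theorem}

\begin{table}[ht]
\caption{The flag manifolds for which $e$ is not the Coxeter number}\label{table}
\begin{center}
\begin{tabular}{l|l|c|c}
type of $G_\nu$ & semisimple type of its Levi subgroup & $\dim X_\nu$ & $e(X_\nu)$\\ \hline
$A_{n-1}$, $n\geq4$ even & $A_1+A_{n-3}$ & $2n-4$ & $n-1$\\
$B_3$, $C_3$ & $A_2$ & $6$ & $4$\\
$D_n$, $n\geq4$ & $D_{n-1}$ (for $n=4$, any $A_3$) & $2n-2$ & $n$\\
$E_6$ & $D_5$ & $16$ & $9$\\ \hline
$A_5$ & $A_2+A_2$ & $9$ & $0$\\
$B_n$, $C_n$, $n=5,6$ & $A_{n-1}$ & $15$, $21$ & $0$\\
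$D_4$ & $A_2$ & $9$ & $0$\\
$D_n$, $n=6,7$ & $A_{n-1}$ & $15$, $21$ & $0$\\
$E_7$ & $E_6$ & $27$ & $0$
\end{tabular}
\end{center}
\end{table}

In higher corank the flag manifold no longer decides the question, and we need to look at weights.

\begin{notation}\label{not:weights}
Let $G$ be locally isomorphic to $\SU(n)$, $\Sp(n)$, $\SO(2n+1)$, or $\SO(2n)$, with $\ft\leq\R^n$ in the usual coordinates. After permuting these, write
\[
\fs=\ft\cap(U\times\R^m),\qquad U\leq\R^{p},\qquad p+m=n,
\]
with $m$ as large as possible. Then $k=\dim U$ equals $p-c$. The \defd{weights} $\lambda_1,\dots,\lambda_p$ are the restrictions to $U$ of the coordinates of $\R^p$.
\end{notation}

\begin{definition}
The weights are \defd{split} if $U^*$ has a rational basis $x_1,\dots,x_k$ such that each nonzero weight is $ax_i$ for some $i$ and some $a\in\Q^\times$. We then write $\Lambda_i$ for the multiset of coefficients $a$ occurring with $x_i$, and $\Lambda_i^{\mathrm{abs}}$ for the multiset of their absolute values.

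A family of multisets of positive numbers is \defd{aligned} if at most one of them has more than one element, or if all are geometric progressions $\{a,aq,\dots,aq^{s-1}\}$ with one common ratio $q\geq1$. The initial terms $a$ and lengths $s$ may vary.
\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ be simple and $1\leq c\leq\frac1{11}\rk G$, so that $G$ is classical. If $G/K$ is formal, then the weights are split. Assume that they are.
\begin{enumerate}
\item Suppose $G$ is of type $B$ or $C$, or of type $D$ with some weight zero. Then $G/K$ is formal if and only if the $\Lambda_i^{\mathrm{abs}}$ are aligned.
\item Suppose $G$ is of type $D$ and no weight is zero. Then $G/K$ is formal if and only if the $\Lambda_i^{\mathrm{abs}}$ are aligned and each has exactly two elements.
\item Suppose $G$ is of type $A$ and $K$ is semisimple. Then $\Lambda_i=-\Lambda_i$ for all $i$, and $G/K$ is formal if and only if the positive halves of the $\Lambda_i$ are aligned.
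\item Suppose $G$ is of type $A$ and $K$ is arbitrary. Then $G/K$ is formal if and only if the determinant condition of Theorem~\ref{thm:det} holds. If no $\Lambda_i$ has elements of both signs, this condition says that the $\Lambda_i^{\mathrm{abs}}$ are aligned.
\end{enumerate}
\end{theorem}

For instance, let $n\geq33$ and let $T^2$ act on $\mathbb H^5$. The space $\Sp(n)/\big(T^2\times\Sp(n-5)\big)$ is formal if the weights are $x,2x,4x,y,2y$, but not if they are $x,2x,3x,y,2y$.

\begin{remark}
We do not settle the problem in all coranks. Apart from the constant, however, the range in Theorem~\ref{thm:main} cannot be enlarged, as the statement fails when $c$ is about half the rank (Example~\ref{ex:range}). In clause 4 we obtain a criterion rather than a list; a list would require finding the rational points on an infinite family of plane curves (Example~\ref{ex:curves}).
\end{remark}

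Section~\ref{sec:red} proves Theorem~\ref{thm:ineq} and reduces Theorem~\ref{thm:main} to a question about complete symmetric polynomials, which Section~\ref{sec:prog} answers. Both classifications are completed in Section~\ref{sec:formal}.

\section{Reductions and characterization}\label{sec:red}

\subsection{Reduction to an ideal}

Cohomology is rational, and all ideals are homogeneous. Our starting point is the classical criterion.

\begin{theorem}[{\cite{GHV,Onishchik}; see \cite[\S2.2]{CF}}]\label{thm:classical}
The space $G/K$ is formal if and only if the ideal of $H^*(BK)$ generated by the image of $H^{>0}(BG)$ is generated by a regular sequence.
\end{theorem}

An ideal of finite colength in a polynomial ring on $k$ variables needs at least $k$ generators. We call it a \defd{complete intersection} if $k$ suffice. In that case any homogeneous generating set contains a generating regular sequence, and the top nonzero degree of the quotient is the sum of the degrees of this sequence minus the sum of the degrees of the variables. The minimal number of generators of an ideal is unchanged by extension along a free extension of graded rings.

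Write $\Q[\ft]=H^*(BT)$ and $\Q[\fs]=H^*(BS)$, and choose basic invariants $f_1,\dots,f_\ell$ of $W$, of degrees $d_1,\dots,d_\ell$. Since $H^*(BS)$ is free over $H^*(BK)$, we get the following.

\begin{corollary}\label{cor:ideal}
The space $G/K$ is formal if and only if $I=(f_1,\dots,f_\ell)\,\Q[\fs]$ is a complete intersection.
\end{corollary}

Thus formality depends only on $(\ft,W,\fs)$. When it holds, $I$ is generated by all but $c$ of the $f_i$. The degrees of those left out are the omitted degrees. They are determined by the Hilbert series of $\Q[\fs]/I$, and so do not depend on any choice.

\subsection{The Lefschetz inequality}

We use the hard Lefschetz theorem in this form: if $\alpha$ is a K\"ahler class on a compact K\"ahler manifold $Y$, then $H^{2j}(Y)=\alpha H^{2j-2}(Y)$ for $j>\frac12\dim_\C Y$. Write $\Phi^+$ and $\Phi_L^+$ for the positive roots of $G$ and $L$. Then $\sum(d_i-1)=|\Phi^+|$ and $\dim X=|\Phi^+|-|\Phi_L^+|$.

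\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Choose a rational $\alpha\in\ft^*$ that vanishes on $\fs$ but on no coroot outside $\fs$. It is $W_L$-invariant, and it is a K\"ahler class for a suitable invariant complex structure on $X$. Hence $H^*(X)/(\alpha)$ vanishes in degrees above $\frac12\dim X$.

The ring $C=\Q[\ft]/(f_1,\dots,f_\ell)$ is generated as a module over $H^*(X)=\Q[\ft]^{W_L}/(f_1,\dots,f_\ell)$ by elements of degree at most $|\Phi_L^+|$. So $C/(\alpha)$ vanishes above degree $\frac12\dim X+|\Phi_L^+|$, and so does its quotient $\Q[\fs]/I$. If $G/K$ is formal, the top degree of $\Q[\fs]/I$ is $|\Phi^+|-\sum(e_i-1)$. Comparing the two gives the inequality.
\end{proof}

For classical $G$ the dimension of $X$ can be read from the coordinates of this $\alpha$. In type $A$, let $n_1,n_2,\dots$ be the multiplicities of the distinct values among them. Then $m=\max n_i$ and
\begin{equation}\label{eq:dimA}
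\dim X=\tfrac12\Big(n^2-\sum n_i^2\Big)\ \geq\ \max\big\{\tfrac12np,\ mp\big\}.
\end{equation}
In the other types, $m$ is the number of zero coordinates. Let the $n_i$ be the multiplicities of the absolute values of the other $p$. Setting $\delta=1$ in type $D$ and $\delta=0$ in types $B$ and $C$, we have
\begin{equation}\label{eq:dimB}
\dim X=2np-p^2-\delta p-\sum\binom{n_i}2\ \geq\ g(p):=2np-p^2-\delta p-\binom p2 .
\end{equation}
The function $g$ is concave.

\begin{lemma}\label{lem:block}
If $G$ is simple, $1\leq c\leq\frac1{11}\rk G$, and $G/K$ is formal, then $m>3p$.
\end{lemma}

\begin{proof}
Suppose instead that $p\geq n/4$. In type $A$ all degrees are at most $n$, so Theorem~\ref{thm:ineq} gives $\dim X<2n^2/11$. But \eqref{eq:dimA} gives $\dim X\geq n^2/4$ if $p\geq n/2$, and $\dim X\geq 3n^2/16$ otherwise. Both bounds exceed $2n^2/11$.

In the other types all degrees are at most $2n$, so $\dim X<4n^2/11$. But $g(n/4)\geq\frac{13}{32}n^2-\frac18n$ and $g(n)\geq\frac12(n^2-n)$ both exceed $4n^2/11$, as $n\geq11$. By concavity so does $g(p)$.
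\end{proof}

\subsection{Reduction to the weights}

Let $A=\Q[U]$. For a list $\xi$ of forms of the same positive degree, define the complete symmetric polynomials $h_j(\xi)$ and the ideals $I_m(\xi)\subseteq A$ by
\[
\sum_{j}h_j(\xi)u^j=\prod_a(1-\xi_au)^{-1},\qquad I_m(\xi)=\big(h_j(\xi):j>m\big).
\]
Zero entries of $\xi$ have no effect. We write $\lambda^2$ for the list of squares of the weights.

\begin{proposition}\label{prop:weights}
In the situation of Notation~\ref{not:weights}, assume $m\geq1$. Then $G/K$ is formal if and only if the following ideal is a complete intersection:
\begin{itemize}
\item $I_m(\lambda)$, in type $A$;
\item $I_m(\lambda^2)$, in types $B$ and $C$, and in type $D$ if some weight is zero;
\item $\cJ=\big(\Pi y,\ (-1)^my^2-h_m(\lambda^2)\big)+I_m(\lambda^2)A[y]$, in type $D$ if no weight is zero. Here $\Pi=\lambda_1\cdots\lambda_p$, and $y$ is a new variable of degree $m$.
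\end{itemize}
\end{proposition}

\begin{proof}
Let $y_1,\dots,y_m$ be the coordinates on $\R^m$. In type $A$, the ring $\Q[\fs]$ is the quotient of $A[y_1,\dots,y_m]$ by a nonzero linear form, so $I$ is a complete intersection if and only if its preimage is. The preimage is generated by the coefficients of $\prod(1-\lambda_au)\prod(1-y_bu)-1$, or equally well by those of
\[
\prod_b(1-y_bu)-\sum_jh_j(\lambda)u^j .
\]
The coefficients of $u,\dots,u^m$ are polynomial generators over $A$ of the ring of symmetric polynomials in the $y_b$, over which $A[y_1,\dots,y_m]$ is free. The remaining coefficients generate $I_m(\lambda)$. This proves the claim in type $A$. In types $B$ and $C$, replace every $\lambda_a$ and $y_b$ by its square.

In type $D$, use the subring of $W(D_m)$-invariants instead. It is generated over $A$ by the first $m-1$ coefficients and $y=y_1\cdots y_m$. The $m$th coefficient is $\gamma=(-1)^my^2-h_m(\lambda^2)$, and the Pfaffian restricts to $\Pi y$. This gives $\cJ$. If $\Pi=0$, then $\cJ$ is extended from the ideal $(\gamma)+I_m(\lambda^2)A[\gamma]$ of the polynomial ring $A[\gamma]$, which is a complete intersection exactly when $I_m(\lambda^2)$ is.
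\end{proof}

These ideals are best handled by residues. Given nonzero $\xi_1,\dots,\xi_r$, set
\[
Q(t)=\prod_a(t-\xi_a),\qquad \cB=A[t]/(Q),\qquad N=m+r .
\]
Let $\res\colon\cB\to A$ take the coefficient of $t^{r-1}$ in the basis $1,t,\dots,t^{r-1}$. Then $\res F$ is the sum of the residues of $F/Q$ at the roots of $Q$, and $\res t^{s}=h_{s-r+1}(\xi)$. In particular,
\begin{equation}\label{eq:res}
\res t^{N+j}=h_{m+1+j}(\xi).
\end{equation}

\begin{lemma}\label{lem:tN}
The ideal $I_m(\xi)$ is generated by $h_{m+1},\dots,h_{m+r}$, and $t^N\in I_m(\xi)\cB$. Hence $\xi_a^N\in I_m(\xi)$ for every $a$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:res}, since $1,\dots,t^{r-1}$ span $\cB$. The matrix $(\res t^{i+j})_{0\leq i,j<r}$ is anti-triangular with ones on the antidiagonal, so the pairing $\res(FF')$ is perfect. By \eqref{eq:res}, the coordinates of $t^N$ in the basis dual to the $t^j$ lie in $I_m(\xi)$. For the last claim, set $t=\xi_a$.
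\end{proof}

\subsection{Reduction to the split case}

We first show that in a complete intersection, no space of linear forms can be too nilpotent.

\begin{lemma}\label{lem:nilp}
Let $\mathfrak a\subset A$ be a complete intersection with generators of degrees $1\leq\delta_1\leq\dots\leq\delta_k$, and let $\fp$ be generated by $k'$ independent linear forms. If $\fp^{b+1}\subseteq\mathfrak a$, then $b\geq\sum_{i\leq k'}(\delta_i-1)$.
\end{lemma}

\begin{proof}
Let $F_1,\dots,F_k$ be the images of the generators in the polynomial ring $A/\fp$, which has $k-k'$ variables. They generate an ideal of finite colength. For $j=k,k-1,\dots,k'+1$ in turn, add to $F_j$ a general homogeneous combination of $F_1,\dots,F_{j-1}$. No minimal prime of $(F_{j+1},\dots,F_k)$ contains all of $F_1,\dots,F_j$, so the new $F_j$ avoids all these primes. We obtain a regular sequence of degrees $\delta_k,\dots,\delta_{k'+1}$. Therefore $A/(\mathfrak a+\fp)$ vanishes above degree $b'=\sum_{i>k'}(\delta_i-1)$.

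Filter $A/\mathfrak a$ by the powers of $\fp$. The $j$th subquotient is a module over $A/(\mathfrak a+\fp)$ generated in degree $j$, and is zero for $j>b$. So the top degree $\sum_i(\delta_i-1)$ of $A/\mathfrak a$ is at most $b+b'$.
\end{proof}

\begin{proposition}\label{prop:split}
Let $\lambda_1,\dots,\lambda_r$ be nonzero linear forms spanning $U^*$, let $\kappa\in\{1,2\}$, and let $m\geq3r$. If $I_m(\lambda^\kappa)$ is a complete intersection, then the $\lambda_a$ are split.
\end{proposition}

\begin{proof}
Otherwise the distinct lines spanned by the $\lambda_a$ are dependent, and a minimal dependent set of them has $s\geq3$ members. Choose generators $z_1,\dots,z_s$ of these lines with $\sum z_i=0$, and let $\fp=(z_1,\dots,z_s)$. By Lemma~\ref{lem:tN}, every $z_i^{\kappa N}$ lies in $I_m(\lambda^\kappa)$.

Following Stanley \cite{Stanley}, apply the hard Lefschetz theorem to $(\C\mathrm P^{\kappa N-1})^s$ and the sum of the hyperplane classes. It shows that $\fp^j\subseteq(z_1^{\kappa N},\dots,z_s^{\kappa N})$ for $j>s(\kappa N-1)/2$. The generators of $I_m(\lambda^\kappa)$ have degree greater than $\kappa m$, so Lemma~\ref{lem:nilp} with $k'=s-1$ gives $(s-1)\kappa m<s\kappa N/2$. As $s\geq3$, this yields $m<\frac34(m+r)$, contradicting $m\geq 3r$.
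\end{proof}

\section{Weights in geometric progression}\label{sec:prog}

We now decide when $I_m$ is a complete intersection for a split list of forms.

\begin{notation}\label{not:split}
In this section $A=\Q[x_1,\dots,x_k]$, and $\Lambda_1,\dots,\Lambda_k$ are nonempty multisets of nonzero rationals, of sizes $r_i$ with sum $r$. We evaluate $h_j$ and $I_m$ on the list of all $ax_i$ with $a\in\Lambda_i$, and keep $Q$, $\cB$, and $N=m+r$ from the previous section. We write
\begin{itemize}
\item $Q_i=\prod_{a\in\Lambda_i}(t-ax_i)$ and $\cB_i=A[t]/(Q_i)$, so that $Q=\prod Q_i$;
\item $\epsilon_i$ for the least $s\geq0$ such that the number $h_{N-r_i+1+s}(\Lambda_i)$ is nonzero, and $N_i=N-r_i+1+\epsilon_i$;
\item $P_{il}$, for $i<l$, for the least common multiple of the forms $(ax_i-bx_l)^{\mu+\mu'-1}$, where $a\in\Lambda_i$ has multiplicity $\mu$ and $b\in\Lambda_l$ has multiplicity $\mu'$;
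\item $\rho_{il}=\deg P_{il}$, which is the number of distinct ratios $a/b$ if all multiplicities are $1$;
\item $\sigma=\sum_{i<l}(r_i+r_l-\rho_{il})+\sum_i\epsilon_i$;
\item $\phi_i(F)=\sum_a\Res_{t=ax_i}t^NF/Q$ for $F\in A[t]$, summed over the distinct $a\in\Lambda_i$;
\item $\Delta_J=\det\big(\phi_i(t^j)\big)_{1\leq i\leq k,\ j\in J}$, for $J$ a set of $k$ nonnegative integers.
\end{itemize}
\end{notation}

Each $\phi_i(t^j)$ is a homogeneous rational function of degree $m+1+j$, and \eqref{eq:res} says that $\sum_i\phi_i(t^j)=h_{m+1+j}$.

In $\cB_i$ we can write $t^N=\sum_{s<r_i}c_s\,x_i^{N-r_i+1+s}t^{r_i-1-s}$ with $c_s\in\Q$ not all zero. Pairing with $1,t,t^2,\dots$ under the residue map of $\cB_i$ shows that the first nonzero $c_s$ is $c_{\epsilon_i}$. Hence
\begin{equation}\label{eq:tau}
t^N=x_i^{N_i}\tau_i\quad\text{in }\cB_i,
\end{equation}
where $\tau_i$ is homogeneous of degree $r_i-1-\epsilon_i$ and its coefficient of $t^{r_i-1-\epsilon_i}$ is a nonzero constant. So $\tau_i$ belongs to a homogeneous $A$-basis of $\cB_i$.

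\subsection{The determinant condition}

The proof of the next result is modeled on Saito's criterion for free divisors \cite{Saito}: we compare the degree of a determinant with the factors it is forced to have.

\begin{theorem}\label{thm:det}
Let $m\geq r$. Then $I_m$ is a complete intersection if and only if there is a $k$-element set $J\subseteq\{0,\dots,r-1\}$ such that
\[
\Delta_J\neq0\qquad\text{and}\qquad\sum_{j\in J}j\leq\sigma .
\]
\end{theorem}

\begin{proof}
Suppose $I_m$ is a complete intersection. By Lemma~\ref{lem:tN} it is generated by a regular sequence $(h_{m+1+j})_{j\in J}$ with $J\subseteq\{0,\dots,r-1\}$. The coefficients of any syzygy of this sequence lie in $I_m$. Therefore
\begin{equation}\label{eq:nosyz}
\sum_{j\in J}g_jh_{m+1+j}=0\ \text{ with all }\deg g_j\leq m\quad\Longrightarrow\quad\text{all }g_j=0 .
\end{equation}
Lemma~\ref{lem:tN} also provides homogeneous $\Psi_j\in\cB$ of degree $r-1-j$ with
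\begin{equation}\label{eq:Psi}
t^N=\sum_{j\in J}h_{m+1+j}\Psi_j .
\end{equation}

Reduce \eqref{eq:Psi} to $\cB_i$ and expand in a homogeneous basis containing $\tau_i$. By \eqref{eq:tau}, the coordinates of the $\Psi_j$ along any other basis vector form a syzygy. They have degree less than $r$, so they vanish by \eqref{eq:nosyz}. Thus
\[
\Psi_j=w_{ij}\tau_i\quad\text{in }\cB_i,\qquad w_{ij}\in A\text{ homogeneous of degree }r-r_i+\epsilon_i-j .
\]
Next multiply \eqref{eq:Psi} by $t^{j'}$ for $j'\in J$ and apply $\res$. By \eqref{eq:res} and \eqref{eq:nosyz}, $\res(t^{j'}\Psi_j)$ is $1$ for $j=j'$ and $0$ otherwise. Grouping the residues by $i$, we also have
\[
\res(t^{j'}\Psi_j)=\sum_iw_{ij}x_i^{-N_i}\phi_i(t^{j'}).
\]
So both $\Delta_J$ and $\det(w_{ij})$ are nonzero.

We claim that each $P_{il}$ divides $\det(w_{ij})$. Let $a\in\Lambda_i$ and $b\in\Lambda_l$ have multiplicities $\mu$ and $\mu'$. Set $v=t-ax_i$ and $v'=t-bx_l$, and let $z=v'-v=ax_i-bx_l$. The ring
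\[
\cB'=A_{(z)}[t]/(v^\mu,v'^{\,\mu'})
\]
receives maps from both $\cB_i$ and $\cB_l$, and $x_i$, $x_l$, and $t$ are units in it. There $\Psi_j/t^N$ equals both $w_{ij}x_i^{-N_i}$ and $w_{lj}x_l^{-N_l}$, so their difference lies in the kernel of $A_{(z)}\to\cB'$.

To bound this kernel, write $A[t]=A_0[v,v']$, where $A_0$ is the polynomial ring on the variables other than $x_l$. Modulo $(v^\mu,v'^{\,\mu'})$, the power $z^{\mu+\mu'-2}$ is a nonzero rational multiple of $v^{\mu-1}v'^{\,\mu'-1}$. An element of $A\setminus(z)$ acts on this monomial through its nonzero image in $A/(z)=A_0$, and so does not annihilate it. Hence $z^{\mu+\mu'-2}\neq0$ in $\cB'$, and the kernel is contained in $(z^{\mu+\mu'-1})$. Thus rows $i$ and $l$ of $(w_{ij})$, scaled by units of $A_{(z)}$, agree modulo $z^{\mu+\mu'-1}$. This proves the claim.

The $P_{il}$ are pairwise coprime, so
\[
\sum_{i<l}\rho_{il}\ \leq\ \deg\det(w_{ij})=(k-1)r+\sum_i\epsilon_i-\sum_{j\in J}j .
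\]
Since $(k-1)r=\sum_{i<l}(r_i+r_l)$, this says $\sum_{j\in J}j\leq\sigma$.

\smallskip
For the converse, set $\Theta=\prod_ix_i^{N_i}\big/\prod_{i<l}P_{il}$, which has degree $k(m+1)+\sigma$. We claim that $\det\big(\phi_i(F_s)\big)\in\Theta A$ for all $F_1,\dots,F_k\in A[t]$. It suffices to check this at each prime of height one. The only possible poles of $\phi_i(F)$ are along $x_i$ and along the forms $ax_i-bx_l$ with $l\neq i$.
\begin{itemize}
\item At $(x_i)$, the element $Q/Q_i$ is a unit of $\cB_i\otimes A_{(x_i)}$, and $\phi_i(F)$ is the image of $t^NF\,(Q/Q_i)^{-1}$ under the residue map of this algebra. By \eqref{eq:tau}, row $i$ is divisible by $x_i^{N_i}$. The other rows are regular.
\item At $(z)$ with $z=ax_i-bx_l$, all rows but the $i$th and $l$th are regular. The sum of all rows is polynomial, so the sum of these two is regular as well. The residue at $ax_i$ involves $\mu-1$ derivatives of $(t-bx_l)^{-\mu'}$, so has a pole of order at most $\mu+\mu'-1$. Hence the pole of row $i$ has order at most the multiplicity of $z$ in $P_{il}$.
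\end{itemize}
This proves the claim. If $J$ is as in the statement, then $\Delta_J/\Theta$ is a nonzero polynomial of degree $\sum_{j\in J}j-\sigma\leq0$, hence a constant. By Cramer's rule, every vector $\big(\phi_i(t^s)\big)_i$ is then an $A$-linear combination of those with $s\in J$. Summing over $i$ shows that the $h_{m+1+j}$ with $j\in J$ generate $I_m$.
\end{proof}

\subsection{Positive weights}

For positive weights the determinant condition becomes the equality case of the inequality $|Y+Y'|\geq|Y|+|Y'|-1$ for finite sets of reals. The usual proof of that inequality adapts to multiplicities.

\begin{lemma}\label{lem:CD}
If $\Lambda_i$ and $\Lambda_l$ consist of positive numbers, then $\rho_{il}\geq r_i+r_l-1$. If equality holds and $r_i,r_l\geq2$, then they are geometric progressions with the same ratio.
\end{lemma}

\begin{proof}
List the distinct elements of $\Lambda_i$ as $a_1<\dots<a_s$ and those of $\Lambda_l$ as $b_1>\dots>b_{s'}$, with multiplicities $\mu_f$ and $\mu'_{f'}$. Along a monotone lattice path from $(1,1)$ to $(s,s')$, the ratio $a_f/b_{f'}$ strictly increases. The path has $s+s'-1$ vertices and meets every row and column. Hence
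\[
\rho_{il}\geq\sum_{(f,f')\text{ on the path}}\big(1+(\mu_f-1)+(\mu'_{f'}-1)\big)\geq(s+s'-1)+(r_i-s)+(r_l-s').
\]

Suppose equality holds and $r_i,r_l\geq2$. Then every path realizes every ratio, and no path visits an index of multiplicity greater than $1$ twice. If $s=s'=1$, both multisets are progressions with ratio $1$. Otherwise, say $s'\geq2$. Each index $f$ is visited twice by some path, so all $\mu_f=1$. Then $s=r_i\geq2$, and likewise all $\mu'_{f'}=1$. Comparing two paths that differ at a single corner gives $a_{f+1}/b_{f'}=a_f/b_{f'+1}$. So $a_{f+1}/a_f=b_{f'}/b_{f'+1}$ for all $f<s$ and $f'<s'$.
\end{proof}

In the other direction, progressions give a short recurrence. It comes from the first-order $q$-difference equation for a product of $q$-binomial series. When the $r_i$ are all equal, this product is the generating function of the one-row Macdonald polynomials, up to normalization \cite[\S VI.2]{Macdonald}.

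\begin{lemma}\label{lem:rec}
If the $\Lambda_i$ are positive and aligned, then $I_m=(h_{m+1},\dots,h_{m+k})$ for every $m\geq0$. If they are progressions with a common ratio, then moreover
\[
h_{m+k}\in(x_1\cdots x_k\,h_m,\ h_{m+1},\dots,h_{m+k-1}).
\]
\end{lemma}

\begin{proof}
Write $H(u)=\sum h_ju^j$. In the case of progressions, rescale the $x_i$ so that $\Lambda_i=\{1,q,\dots,q^{r_i-1}\}$. Then
\begin{align*}
H(u)\prod_i(1-x_iu)&=H(qu)\prod_i(1-q^{r_i}x_iu)&&\text{if }q>1,\\
H'(u)\prod_i(1-x_iu)&=H(u)\sum_ir_ix_i\prod_{l\neq i}(1-x_lu)&&\text{if }q=1 .
\end{align*}
Comparing coefficients expresses $(1-q^j)h_j$, respectively $jh_j$, as a combination of $h_{j-1},\dots,h_{j-k}$ in which the last coefficient is a multiple of $x_1\cdots x_k$. Both claims follow.

In the remaining case we may take $\Lambda_l=\{1\}$ for $l\geq2$. The coefficient of $u^j$ in $H(u)\prod_{l\geq2}(1-x_lu)$ is then $h_j(\Lambda_1)x_1^j$, with $h_j(\Lambda_1)>0$. So each coefficient is a multiple of the preceding one, and again $h_j\in(h_{j-1},\dots,h_{j-k})$.
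\end{proof}

\begin{theorem}\label{thm:positive}
Let the $\Lambda_i$ be positive and $m\geq r$. Then $I_m$ is a complete intersection if and only if they are aligned.
\end{theorem}

\begin{proof}
Sufficiency is Lemma~\ref{lem:rec}. For necessity, positivity gives $\epsilon_i=0$ for all $i$. By Theorem~\ref{thm:det} and Lemma~\ref{lem:CD},
\[
\binom k2\leq\sum_{j\in J}j\leq\sigma=\sum_{i<l}(r_i+r_l-\rho_{il})\leq\binom k2 .
\]
So equality holds in Lemma~\ref{lem:CD} for every pair. A progression with at least two terms determines its ratio $q\geq1$, so the family is aligned.
\end{proof}

\section{Formal pairs}\label{sec:formal}

\subsection{The case of corank one}

Let $\fs=\ker\alpha$ with $\alpha$ rational, so that $W_L$ is the stabilizer of $\alpha$.

\begin{lemma}\label{lem:one}
Let $f$ be one of the basic invariants, of degree $e$, and let $Z\subseteq\ft_\C$ be the common zero set of the others. Then the others generate $I$ if and only if
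\begin{enumerate}
\item[(a)] $\alpha$ vanishes nowhere on $Z\setminus\{0\}$, and
\item[(b)] $\dim X\leq2e-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (a) is necessary because $I$ has finite colength, and (b) by Theorem~\ref{thm:ineq}. Conversely, under (a), the other invariants together with $\alpha$ generate a complete intersection in $\Q[\ft]^{W_L}$. The sum of the degrees of $W$ exceeds the sum of those of $W_L$ by $\dim X$, so the top degree of the quotient is $\dim X-e+1$. Under (b) this is less than $e$, so $f$ lies in the ideal.
\end{proof}

To test (a) we use Springer's theory \cite[\S\S3--4]{Springer}. The common zero set of the basic invariants whose degrees are not divisible by $e$ is the union of the $\exp(2\pi i/e)$-eigenspaces of the elements of $W$. If $G$ is simple and $e$ is its Coxeter number $h$, then $Z$ is the $W$-orbit of a line spanned by an eigenvector $v$ of a Coxeter element, and no root vanishes on $v$.

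\begin{proposition}\label{prop:simple}
If $G$ is simple and $c=1$, then $G/K$ is formal if and only if $\dim X\leq2e(X)-2$. In that case the omitted degree is $e(X)$.
\end{proposition}

\begin{proof}
Since $h$ is the largest degree, we may assume $\dim X\leq2h-2$. Say that $\alpha$ \emph{passes} if it vanishes on no $W$-translate of $v$. By Lemma~\ref{lem:one}, this happens exactly when $G/K$ is formal with omitted degree $h$. We show that $\alpha$ passes unless $X$ is in Table~\ref{table}, and deal with the entries of the table as they arise.

\begin{itemize}
\item \emph{Type $A_{n-1}$.} Here $h=n$ and $v=(1,\zeta,\dots,\zeta^{n-1})$ with $\zeta=\exp(2\pi i/n)$. By \eqref{eq:dimA} we have $p\leq3$, and the possible partitions $(n_i)$ are
\[
(n-1,1),\quad(n-2,1,1),\quad(n-2,2),\quad(1,1,1,1),\quad(2,2,1),\quad(3,3),\quad(4,3).
\]
Subtract a constant from the coordinates of $\alpha$ so that the largest block is zero. The first partition clearly passes. An equation $a\zeta^j+b\zeta^{j'}=0$, with $a,b\in\Q^\times$ and $\zeta^j\neq\zeta^{j'}$, forces $a=b$ and $n$ even. So the second passes, and the third passes exactly for odd $n$. The partition $(1,1,1,1)$ passes because $(a_1-a_3)+i(a_2-a_4)\neq0$ for distinct real $a_j$. The partitions $(2,2,1)$ and $(4,3)$ pass because for prime $n$, the only rational relations among the $\zeta^j$ have constant coefficients.

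For $(n-2,2)$ with $n$ even, omit the elementary symmetric polynomial of degree $n-1$. The points of $Z$ are multiples of vectors whose entries are $0$ and the $(n-1)$st roots of unity. No two entries sum to zero, so (a) holds, and so does (b).

The partition $(3,3)$ fails since $1+\zeta^2+\zeta^4=0$. As $\dim X=9$, every smaller degree violates (b).

\item \emph{Types $B_n$ and $C_n$, $n\geq2$.} Here $h=2n$ and $v=(1,\zeta,\dots,\zeta^{n-1})$ with $\zeta=\exp(\pi i/n)$. No ratio of two distinct entries is real, so $\alpha$ passes if $p\leq2$. For $n=2,4$ the entries are independent over $\Q$. For $n=3,5$ the only relation is $\sum(-\zeta)^j=0$, so $\alpha$ fails exactly when $L$ is of type $A_{n-1}$.

For $n\geq6$, both $g(3)=6n-12$ and $g(n-1)=(n-1)(n+4)/2$ exceed $4n-2$. If $p=n$ and there are at least two blocks, then $\dim X\geq g(n-1)$. So $p\geq3$ forces $L$ to be of type $A_{n-1}$ with $n(n+1)/2\leq4n-2$, that is, $n=6$. This fails because $(1+\zeta)(1-\zeta^2+\zeta^4)=0$.

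For $n=5,6$ we have $\dim X=15,21$, and the next degrees $8,10$ violate (b). For $n=3$, omit the second elementary symmetric polynomial in the squares. Then $Z$ is the orbit of the line through $(1,i,0)$, and both (a) and (b) hold with $e=4$.

\item \emph{Type $D_n$, $n\geq4$.} Here $h=2n-2$, and $v$ is the vector for $B_{n-1}$ with a zero appended. Its orbit contains all its signed permutations. So $\alpha$ passes if $p=2$. If $p=1$, omit the Pfaffian instead. All coordinates of a nonzero point of $Z$ are then nonzero, so (a) and (b) hold with $e=n$.

For $n=5$, only $p=1$ fails. For $n=4$, the functional fails exactly when three of its coordinates have the same absolute value, that is, when $L$ is of type $A_3$ or $A_2$. The first case is equivalent to $p=1$ by triality. In the second, $\dim X=9$ and the next degree $4$ violates (b).

For $n\geq6$, both $g(3)=6n-15$ and $g(n-1)=(n-1)(n+2)/2$ exceed $4n-6$. As before, $p\geq3$ forces $L$ to be of type $A_{n-1}$, now with $n(n-1)/2\leq4n-6$, so $n=6,7$. These fail by the relations for $B_5$ and $B_6$. We have $\dim X=15,21$, and the next degrees $8,10$ violate (b).

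\item \emph{Types $G_2$, $F_4$, and $E_8$.} The characteristic polynomial of a Coxeter element is irreducible over $\Q$. The Galois conjugates of $v$ therefore span $\ft_\C$, and every rational $\alpha$ passes.

\item \emph{Types $E_6$ and $E_7$.} The bound on $\dim X$ requires $|\Phi_L^+|\geq14$ and $|\Phi_L^+|\geq29$ respectively. This leaves $A_5$ and $D_5$ in $E_6$, and $D_6$ and $E_6$ in $E_7$. For $A_5$ and $D_6$, the functional $\alpha$ is a multiple of a root and passes.

For $D_5$, omit the invariant of degree $9$. An element of $W$ with a primitive ninth root of unity as an eigenvalue has irreducible characteristic polynomial, so (a) holds. Since $\dim X=16$, so does (b).

For $E_6$ in $E_7$ we have $\dim X=27$, so (b) forces $e=18$. The complete intersection in the proof of Lemma~\ref{lem:one} would then have Hilbert series $(1-t^{10})(1-t^{14})/\big((1-t^5)(1-t^9)\big)$, which is not a polynomial.\qedhere
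\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
If $X$ is a point, then $\alpha$ is $W$-invariant. It can be taken as a basic invariant, and it vanishes on $\fs$, so $G/K$ is formal.

Assume $\dim X>0$. Choose each basic invariant to be either a linear form on the center or an invariant of a single simple factor. By Lemma~\ref{lem:one}, $G/K$ is formal if and only if one of them, say $f$, satisfies (a) and (b). By (b), such an $f$ has degree $e\geq2$, so belongs to a simple factor $G_\nu$. Then $Z$ lies in the complexified Cartan algebra of $G_\nu$, and (a) is the same condition for $\alpha$ as for its component $\alpha_\nu$.

If (a) and (b) hold, then $\alpha_\nu\neq0$ and $\dim X_\nu\leq2e-2$. So the corank-one pair in $G_\nu$ defined by $\alpha_\nu$ is formal with omitted degree $e$, and $e=e(X_\nu)$ by Proposition~\ref{prop:simple}. Conversely, suppose $\dim X\leq2e(X_\nu)-2$. The same proposition shows that this pair is formal with omitted degree $e(X_\nu)$. Hence some basic invariant of $G_\nu$ of that degree satisfies (a), and (b) holds by assumption.
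\end{proof}

\subsection{The case of small corank}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first observe that we may assume $m>3p$. If $G/K$ is formal, this is Lemma~\ref{lem:block}. If the weights are split, each $\Lambda_i$ has at least two elements, for otherwise $U$ would contain a coordinate axis and $m$ would not be maximal. Hence $p\geq2k$, so $p\leq2c$, and again $m>3p$. Thus Proposition~\ref{prop:weights} applies, as do the results of Section~\ref{sec:prog}. Except in the situation of clause 2, Proposition~\ref{prop:split} shows that formality implies the weights are split.

\smallskip
\textbf{1.} The ideal $I_m(\lambda^2)$ is extended from $\Q[x_1^2,\dots,x_k^2]$, over which $A$ is free. In that subring it is the ideal of Section~\ref{sec:prog} for the multisets $\{a^2:a\in\Lambda_i\}$. These are aligned exactly when the $\Lambda_i^{\mathrm{abs}}$ are, so Theorem~\ref{thm:positive} gives the claim.

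\smallskip
\textbf{2.} Write $h_j=h_j(\lambda^2)$ and $\gamma=(-1)^my^2-h_m$. Suppose $\cJ$ is a complete intersection, and extract $k+1$ generators from among $\Pi y$, $\gamma$, and the $h_j$ with $j>m$. We must keep $\Pi y$, since its degree $m+p$ is smaller than that of the others. We must keep $\gamma$, since the others vanish on the $y$-axis. The rest are $(h_j)_{j\in J'}$ with $|J'|=k-1$. Taking components in $A[y]/(\gamma)=A\oplus Ay$, we find
\begin{equation}\label{eq:typeD}
I_m(\lambda^2)\subseteq(\Pi h_m)+(h_j:j\in J').
\end{equation}
Therefore $I_{m-1}(\lambda^2)=(h_m)+I_m(\lambda^2)$ is generated by $k$ elements. As $m-1\geq3p$, Proposition~\ref{prop:split} and Theorem~\ref{thm:positive} show that the weights are split and the $\Lambda_i^{\mathrm{abs}}$ aligned.

By Lemma~\ref{lem:rec}, $I_m(\lambda^2)$ is now generated in degrees at most $2m+2k$. If $p>2k$, then $\Pi h_m$ has larger degree, and \eqref{eq:typeD} places an ideal of finite colength inside a proper ideal with $k-1$ generators. This is impossible. So $p=2k$, and each $\Lambda_i$ has two elements.

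Conversely, suppose the $\Lambda_i^{\mathrm{abs}}$ are aligned and have two elements each. Then they are progressions with a common ratio, and $\Pi$ is a nonzero multiple of $x_1^2\cdots x_k^2$. By Lemma~\ref{lem:rec}, $I_m(\lambda^2)\subseteq(\Pi h_m,h_{m+1},\dots,h_{m+k-1})$. Since $\Pi h_m\in(\Pi y,\gamma)$, the $k+1$ elements $\Pi y,\gamma,h_{m+1},\dots,h_{m+k-1}$ generate $\cJ$.

\smallskip
\textbf{3.} Let $\Gamma$ be the stabilizer of $\fs$ in the symmetric group $W$. Every element of $W_K$ is induced by one of $\Gamma$, so $\Gamma$ fixes no nonzero vector of $\fs$. The last $m$ coordinates form the unique largest block in \eqref{eq:dimA}, so $\Gamma$ preserves them. It therefore acts on the quotient $U$ of $\fs$, permuting the weights, and fixes no nonzero element of $U^*$.

The $\Gamma$-orbit of $x_i$ thus sums to zero. It lies on the $k$ independent lines and meets $\Q x_i$ within $\{\pm x_i\}$, so it contains $-x_i$. Hence $\Lambda_i=-\Lambda_i$.

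Let $\lambda_+$ list the weights with positive coefficients. Then $\sum h_j(\lambda)u^j=\sum h_j(\lambda_+^2)u^{2j}$, so $I_m(\lambda)=I_{\lfloor m/2\rfloor}(\lambda_+^2)$. We conclude as in clause 1.

\smallskip
\textbf{4.} This is Theorem~\ref{thm:det}. If no $\Lambda_i$ has elements of both signs, replace some $x_i$ by $-x_i$ and apply Theorem~\ref{thm:positive}.
\end{proof}

\begin{example}\label{ex:range}
Embed $\SU(n)$ diagonally in $\SU(2n)$, where $n\geq3$. The corank is $n$. The power sums of degrees $2,\dots,n$ restrict to generators of $H^*(B\SU(n))$, so the quotient is formal. But the weights span $n$ distinct lines in a space of dimension $n-1$, and so are not split.
\end{example}

\begin{example}\label{ex:curves}
Let $G=\SU(n)$ with $n\geq34$, and take five weights with $\Lambda_1=\{1,q\}$ and $\Lambda_2=\{1,q,b\}$, for rational $q>1$ and $b<0$. Then $N=n$, $\rho_{12}=5$, and $\sigma=\epsilon_2$. Formality requires $\sigma\geq1$, that is,
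\[
h_{n-2}(1,q,b)=0 .
\]
This equation is also sufficient. Indeed, it implies $h_{n-3}(1,q,b)\neq0$, because $h_{n-2}(1,q,b)=h_{n-2}(1,q)+b\,h_{n-3}(1,q,b)$. Set $x_2=1$ and let $x_1\to0$. Then $\phi_1(t^j)$ vanishes to order exactly $n-1+j$, while $\phi_2(1)$ stays bounded and $\phi_2(t)\to h_{n-3}(1,q,b)$. So $\Delta_{\{0,1\}}\neq0$. The formal members of this family are thus the rational points, with $q>1$ and $b<0$, of a plane curve of degree $n-2$.
\end{example}

\begin{discussion}[Comparison with earlier work]
The group $L$ is the one used by Carlson and He \cite[\S2]{CH}, following Onishchik \cite{Onishchik}, to form the maximal regular subgroup $H_S=[L,L]\cdot S$. In corank one, $G/H_S\to X$ is a circle bundle whose Euler class is a K\"ahler class. This is the setting of Amann's theorems \cite{Amann}, which give the obstruction (b) of Lemma~\ref{lem:one} and many non-formal families. Theorem~\ref{thm:one} adds the converse and the complete list of exceptions. It shows in particular that formality of such a bundle depends only on $X$ and not on the K\"ahler class.

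When $G/H_S$ is formal of corank one with omitted degree $e$, the complete intersection in Lemma~\ref{lem:one} has dimension $\chi(X)/e$. The total Betti number of $G/H_S$ is then $2\chi(X)/e$. So the maximal regular pairs with quotient a rational sphere or a product of two, on which the classification in \cite{CH} turns, are the cases $\chi(X)=e$ and $\chi(X)=2e$ of Theorem~\ref{thm:one}.

We know of no earlier counterpart to Theorem~\ref{thm:main}. The known families of formal and non-formal spaces do not appear to show the role of geometric progressions.
\end{discussion}

\end{document}
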